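\documentstyle[preprint,aps]{revtex}

\begin{document}
\draft
\title{THE BLOOM-GILMAN DUALITY, LEADING LOGARITHMS\\
AND THREE-QUARK SPECTRAL FUNCTIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the logarithms that govern the Bloom-Gilman duality when $Q^2$ grows at fixed hadronic mass $W$. No scaling curve built on one struck quark can remain dual to the resonances, whatever the input distribution, healed or not, and whatever the $W$-dependent higher twist factor. This needs only positivity and one form factor that falls like a power. Within the PQCD description of form factors, the curve that is dual is a three-quark one of twist six, which we give with its normalization and leading logarithms. With this curve there is no logarithmic violation of duality, for any distribution amplitude. Asymptotically $F_2$ is a squared form factor times a vacuum spectral function. Local duality, the limit $F_2^n/F_2^p\to3/2$ and a sum rule without free parameters follow.
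\end{abstract}

\section{Introduction}

Measurements at Jefferson Lab now cover the resonance region up to $Q^2\approx10$ GeV$^2$ \cite{clas}. What would become of the Bloom-Gilman (BG) duality \cite{bg} if $Q^2$ could be raised without limit? Carlson and Mukhopadhyay \cite{cm} studied the leading logarithms that decide this question, and described the data at high $x$ by
\begin{equation}
F_2\propto(1-x)^{3+aT}\left(1+C_2\frac{m^2}{W^2}\right),\qquad
a=\frac{16}{3\beta},\qquad
T=\ln\frac{\alpha_s(Q_0^2)}{\alpha_s(Q^2)} .
\label{cmfit}
\end{equation}
Here $m$ is the nucleon mass, $\beta=11-2n_f/3$, and $C_2=1.7$ is fitted. They found duality to be logarithmically violated for the Chernyak-Zhitnitsky (CZ) and King-Sachrajda (KS) distribution amplitudes \cite{cz}. They left open whether the data reflect a $W$-dependent higher twist or a healing of the evolution near $x=1$, as argued by Brodsky and collaborators.

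The most complete successor of Eq.~(\ref{cmfit}) known to us is the conjecture of Gardi, Korchemsky, Ross and Tafat \cite{gardi}, in which the Sudakov-resummed leading twist is multiplied by a function that sums all powers of $1/W^2$. We show that neither this formula nor healing can sustain duality (Sec.~IV). We also derive the formula that does (Secs.~III and V). All our results concern the limit $Q^2\to\infty$. We write $s=W^2$ and $L=\ln(Q^2/\Lambda^2)$, assume isospin symmetry, and let $c$ denote constants.

\section{The PQCD Rules for an Arbitrary Final State}

Let $q^{\uparrow,\downarrow}$ be the good components of the quark field on a light ray $z$, normalized so that $\langle0|q|k\rangle=(z\cdot k)^{1/2}$ for a free quark. With gauge links understood, put ${\cal O}=\sqrt{8/3}\,\epsilon^{ijk}q_i^\uparrow q_j^\downarrow q_k^\uparrow$. Any state $X$ of momentum $P$, resonant or not, has a distribution amplitude defined by
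\begin{equation}
\langle0|{\cal O}(\zeta_1z,\zeta_2z,\zeta_3z)|X\rangle
=(z\cdot P)^{3/2}\int[dy]\,e^{-iz\cdot P\sum\zeta_iy_i}\,\Phi_X(y),
\end{equation}
where $[dy]=dy_1dy_2$ and $y_1+y_2+y_3=1$. It is a vector in the flavor space of the three quarks, symmetric under the exchange of quarks 1 and 3. For a target $h=p,n$ we have $\int[dy]\Phi_h=f_N\chi_h$, with the usual constant $f_N$ and $\chi_p=(2udu-uud-duu)/\sqrt6$. Exchanging $u$ and $d$ gives $\chi_n$.

Let $P_\alpha$ be the flavor-valued polynomials that diagonalize the evolution, orthonormal with the weight $w=120y_1y_2y_3$. We call the degree $N$ of $P_\alpha$ its level. Then
\begin{equation}
\Phi_X=w\sum_\alpha\phi_{X\alpha}P_\alpha,\qquad
\phi_{X\alpha}(Q)=e^{-\gamma_\alpha T/\beta}\phi_{X\alpha}(Q_0),
\label{evol}
\end{equation}
and $\phi_{X\alpha}$ is the matrix element of a local operator ${\cal O}_\alpha$. The $\gamma_\alpha$ are the eigenvalues of \cite{lb,bdm}
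\begin{equation}
\hat\gamma=2+\frac83\sum_{i<j}[\psi(J_{ij})-\psi(2)]
-\frac43\sum_{i=1,3}\frac1{J_{i2}(J_{i2}-1)},
\label{ham}
\end{equation}
where the pair conformal spins $J_{ij}$ take the values $2,\dots,N+2$ at level $N$. We use the known properties
\begin{equation}
\gamma_\alpha=\frac23\ \ (N=0),\qquad
\gamma_\alpha\ge\frac{26}9\ \ (N\ge1),\qquad
\gamma_\alpha\ge\frac{16}3\ln(N+2)-c .
\label{spec}
\end{equation}
The last is due to Braun, Derkachov and Manashov \cite{bdm}, who found the lowest eigenvalue of $2\sum[\psi(J_{ij})-\psi(2)]$ to be $4\ln N+O(1)$.

Write the helicity-conserving amplitude as $G_+\propto Q{\cal F}_X$, normalized so that ${\cal F}_h=G_M^h$. The PQCD rule \cite{lb}, which Pobylitsa, Polyakov and Strikman \cite{pps} applied to $\pi N$ states, reads
\begin{equation}
{\cal F}_X={\cal C}\int[dy]\,\Phi_X^\dagger K={\cal C}\sum_\alpha\phi_{X\alpha}^*K_\alpha,
\qquad {\cal C}=100\,\frac{(4\pi\alpha_s)^2}{Q^4}.
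\label{ff}
\end{equation}
Here all scales are set to $Q$, $K_\alpha=\int[dy]\,wP_\alpha^\dagger K$, and
\begin{eqnarray}
K(y)&=&\frac1{1800}\int[dx]\sum_{j=1}^3e_j\,[t_j(x,y)+t_j(y,x)]\,\Phi_h(x),\label{K}\\
t_1&=&\frac1{x_3\bar x_1^2\,y_3\bar y_1^2}+\frac1{x_2\bar x_1^2\,y_2\bar y_1^2}
-\frac1{x_2x_3\bar x_3\,y_2y_3\bar y_1},\qquad
t_2=\frac1{x_1x_3\bar x_1\,y_1y_3\bar y_3}.
\end{eqnarray}
We write $\bar x=1-x$, $e_j$ is the charge of quark $j$, and $t_3$ is $t_1$ with $1\leftrightarrow3$. Integration with $w(x)w(y)$ gives $0$ for $t_1$ and $t_3$, and $900$ for $t_2$. For $\Phi_h=f_Nw\chi_h$ the level-0 part of $K$ is therefore $f_Ne_2\chi_h$. This gives the known asymptotic value $G_M^n={\cal C}f_N^2/3$ \cite{nlo}.

Our statements on the three-quark curve rest on two assumptions.

(A) Equation (\ref{ff}) holds to leading power and leading logarithm, uniformly for $W$ in a bounded window. This is the framework of Ref.~\cite{cm}. For the nucleon it has been verified at one loop \cite{nlo}. Soft spectator terms that appear at two loops \cite{soft} lie outside it.

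(B) At the scale $Q_0$, the $|\phi_{h\alpha}|^2$, and the $|\phi_{X\alpha}|^2$ summed over a bounded window, grow at most like a power of $N$. This excludes only amplitudes more singular than distributions.

\section{The Bloom-Gilman Duality}

De R\'ujula, Georgi and Politzer \cite{dgp} related duality to the smallness of higher twists in low moments. De R\'ujula \cite{der} has stressed that this does not yet make it a prediction of QCD, and the argument of West \cite{west} takes scaling as an input. The work closest to ours is that of Chay and Kim \cite{ck}. They wrote the hard-gluon part of the pion's $F_L$ at $W^2\sim Q\Lambda$ in terms of a vacuum correlator of nonlocal operators, which they evaluated at lowest order. Hoyer, J\"arvinen and Kurki \cite{hjk} used a similar completeness sum in the Drell-Yan process. We apply this idea to the nucleon at fixed $W$ and sum its logarithms.

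Following Ref.~\cite{cm}, let $I_\Delta=\int dx\,F_2$ over a fixed window $\Delta$ in $s$, and let $S_\Delta$ be the same integral of a smooth curve. The test of duality is the constancy of $R_\Delta=I_\Delta/S_\Delta$. To leading power $dx=ds/Q^2$.

\subsection{Resonances and background together}

The other helicity amplitudes are power suppressed. The kinematic factor is the same for all $X$ at leading power, so it can be read from the elastic peak, $F_2=Q^2G_M^2\delta(s-m^2)$. Equation (\ref{ff}) then gives
\begin{equation}
F_2=Q^2{\cal C}^2\sum_{\alpha\alpha'}K_\alpha^*\,\rho_{\alpha\alpha'}(s;Q)\,K_{\alpha'},\qquad
\rho_{\alpha\alpha'}=\sum_X(2\pi)^3\delta^4(P-p_X)\,\phi_{X\alpha}\phi_{X\alpha'}^* .
\label{master}
\end{equation}
By completeness, $2\pi(z\cdot P)^{N+N'+3}\rho_{\alpha\alpha'}$ is the Fourier transform of $\langle0|{\cal O}_\alpha{\cal O}_{\alpha'}^\dagger|0\rangle$. Thus $\rho$ is a positive matrix of vacuum spectral functions, independent of the target.

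Level 0 contains two currents of each relevant charge, with isospins $1/2$ and $3/2$. Call their spectral functions $\rho_{1/2}$ and $\rho_{3/2}$. The ratios $r_I=\rho_I/f_N^2$ do not depend on the scale, and $r_{1/2}$ contains the nucleon pole $\delta(s-m^2)$.

We now bound the other levels. The number of states at level $N$ grows linearly. By Eq.~(\ref{spec}), for any $b$ the sum $\sum_{N\ge1}(N+1)^be^{-\gamma_\alpha T/\beta}$ over these states converges for some $T=T_1$. For larger $T$ it is $O(e^{-26T/9\beta})$. Relative to level 0 it is therefore of order
\begin{equation}
\epsilon=L^{-20/(9\beta)} .
\end{equation}
Each of the functions of $x$ or of $y$ in $t_j$ has components $O((N+1)^{3/2})$, as we show in Sec.~V. Apply the bound first to the target, using (B). It gives $K_\alpha=f_N\,O((N+1)^{3/2})$, and the level-0 part of $K$ is $f_N[e_2\chi_h+O(\epsilon)]$.

Next, $\sqrt{I_\Delta}/{\cal C}$ is the norm of $\sum_\alpha\phi_{X\alpha}^*K_\alpha$ as a function on the states in the window. The norm of $\phi_{X\alpha}$ is $(\int_\Delta ds\,\rho_{\alpha\alpha})^{1/2}$. By the triangle inequality, (B) and the same bound, the levels $N\ge1$ contribute at relative order $\epsilon$.

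Finally, let $\chi_{3/2}$ be the totally symmetric unit flavor vector of the appropriate charge. Direct multiplication gives
\begin{equation}
e_2\chi_p=-\frac{\sqrt2}3\chi_{3/2},\qquad
e_2\chi_n=\frac13\chi_n+\frac{\sqrt2}3\chi_{3/2}.
\label{flavor}
\end{equation}
Inserting this in Eq.~(\ref{master}) and dividing by $(G_M^n)^2$, we obtain

\medskip\noindent
{\bf Result 1.} {\em Under (A) and (B), for every bounded window and every target distribution amplitude with $f_N\ne0$,}
\begin{equation}
\frac{I_\Delta^p}{(G_M^n)^2}=2\int_\Delta ds\,r_{3/2}+O(\epsilon),\qquad
\frac{I_\Delta^n}{(G_M^n)^2}=\int_\Delta ds\,(r_{1/2}+2r_{3/2})+O(\epsilon).
\label{limit}
\end{equation}

Bumps and background thus fall at the same rate, logarithms included. The exception is the isospin-$1/2$ states excited from the proton, which fade at least as fast as $\epsilon^2$ relative to the rest.

There is a check at the pion threshold. Projecting the soft-pion amplitudes in Eqs.~(7) and (8) of Ref.~\cite{pps} on isospin gives $r_{1/2}:r_{3/2}=\frac{25}{12}:\frac43$. Equation (\ref{limit}) then yields $F_2^n/F_2^p=57/32$, the threshold value found there.

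The argument also applies to a charged pion target, for which factorization is established. The lowest operator is then the axial current, so $I_\Delta^\pi/F_\pi^2\to f_\pi^{-2}\int_\Delta ds\,\rho_A$. Here $\rho_A=f_\pi^2\delta(s-m_\pi^2)+\cdots$ is the spectral function measured in $\tau$ decay.

\subsection{The dual curve}

Now evaluate $\rho$ with free quarks. Three-body phase space has volume $s/256\pi^3$ and is uniform in the $y_i$. The operator normalization gives $8/3$, color gives 6, and the exchange of quarks 1 and 3 gives 2. The phase-space average of $y_1y_2y_3P_\alpha^\dagger P_{\alpha'}$ is $\delta_{\alpha\alpha'}/60$. Hence
\begin{equation}
\rho^{\rm free}_{\alpha\alpha'}=\frac1{2\pi}\,\frac s{256\pi^3}\cdot\frac83\cdot\frac{6\cdot2}{60}\,\delta_{\alpha\alpha'}
=\frac s{960\pi^4}\,\delta_{\alpha\alpha'} .
\end{equation}
This holds at the scale $W$. Evolving it to $Q$ and inserting it in Eq.~(\ref{master}) defines our replacement for Eq.~(\ref{cmfit}):
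\begin{equation}
F_2^{3q}=\frac{8000}3\,\frac{\alpha_s^4(Q^2)\,W^2}{Q^6}
\sum_\alpha|K_\alpha(Q)|^2\,e^{-2\gamma_\alpha\tau/\beta},\qquad
\tau=\ln\frac{\alpha_s(W^2)}{\alpha_s(Q^2)} .
\label{dual}
\end{equation}
It has no parameter beyond $\alpha_s$ and the target distribution amplitude. Since $W^2/Q^6\simeq(1-x)/Q^4$, it is of twist six. The enhancement of higher twists near $x=1$ was seen in lowest order in Ref.~\cite{ht}.

Take $S_\Delta$ from Eq.~(\ref{dual}). By the bound used above, level 0 dominates at large $Q^2$. Define
\begin{equation}
\rho_0(s)=\frac s{960\pi^4}\left[\frac{\alpha_s(Q_0^2)}{\alpha_s(s)}\right]^{4/(3\beta)},
\end{equation}
and take the $\rho_I$ at the scale $Q_0$. All dependence on $Q^2$ cancels in the ratio:
\begin{equation}
R_\Delta^p=\frac{\int_\Delta ds\,\rho_{3/2}}{\int_\Delta ds\,\rho_0}+O(\epsilon),\qquad
R_\Delta^n=\frac{\int_\Delta ds\,(\rho_{1/2}+2\rho_{3/2})}{3\int_\Delta ds\,\rho_0}+O(\epsilon).
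\label{ratio}
\end{equation}

The operator product expansion (OPE) of the two-point function, in the Borel form of Ref.~\cite{svz}, gives for large $M$
\begin{equation}
\int ds\,e^{-s/M^2}\rho_I(s)=M^2\rho_0(M^2)\,[1+O(\alpha_s(M^2))].
\end{equation}
The $\rho_I$ are positive and $\rho_0(s)/s$ is slowly varying. Karamata's Tauberian theorem \cite{feller} therefore gives $\int^s ds'\rho_I\sim s\rho_0(s)/2$. Subtracting this relation at $s$ from the one at $(1+\delta)s$, and noting from Eq.~(\ref{flavor}) that $|e_2\chi_n|^2/|e_2\chi_p|^2=3/2$, we arrive at

\medskip\noindent
{\bf Result 2.} {\em Under (A) and (B), $R_\Delta$ tends to the constant (\ref{ratio}) in every window. For $\Delta=[s,(1+\delta)s]$ with any fixed $\delta>0$,}
\begin{equation}
\lim_{s\to\infty}\lim_{Q^2\to\infty}R_\Delta^{p,n}=1,\qquad
\lim_{s\to\infty}\lim_{Q^2\to\infty}\frac{I_\Delta^n}{I_\Delta^p}=\frac32 .
\end{equation}

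The CZ and KS amplitudes are included. The value $3/2$ differs from the $3/7$ of Farrar and Jackson \cite{fj}, which refers to $x\to1$ taken after the scaling limit.

\subsection{A sum rule}

For massless $u$ and $d$ quarks we can adapt Weinberg's argument \cite{wein}. The level-0 currents form one irreducible representation, $(\frac12,1)$, of $SU(2)_L\times SU(2)_R$. By Schur's lemma, chirally invariant operators in the OPE contribute equally to $\rho_{1/2}$ and $\rho_{3/2}$.

The only other isoscalar in ${\cal O}{\cal O}^\dagger$ belongs to the representation $(1,1)$. This needs four quark fields, hence dimension at least six. The Borel transform has dimension four, so that of $\rho_{3/2}-\rho_{1/2}$ is $O(M^{-2})$ up to logarithms. By Eq.~(\ref{limit}), $r_{3/2}-r_{1/2}$ is the limit of $(\frac32F_2^p-F_2^n)/[Q^2(G_M^n)^2]$. Separating the nucleon pole gives

\medskip\noindent
{\bf Result 3.} {\em Under (A) and (B), with the quark masses sent to zero after $Q^2\to\infty$,}
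\begin{equation}
\lim_{M\to\infty}\int_{\rm inel}ds\,e^{-s/M^2}
\lim_{Q^2\to\infty}\frac{\frac32F_2^p-F_2^n}{Q^2(G_M^n)^2}=1 .
\end{equation}

The usual BG relation between a form factor and the inelastic data needs a chosen duality interval. This one does not.

\section{Leading Logs: Can Healing Save the One-Quark Curve?}

At fixed $W$, Eq.~(\ref{cmfit}) falls faster than any power of $Q^2$, so it cannot follow the form factors. This is the Sudakov suppression familiar from Refs.~\cite{lb,mueller}. One might hope that a healed distribution, together with the double logarithms of the coefficient function, would repair it. We show that it does not, without using (A) or (B).

Consider the moments, elastic peak included,
\begin{equation}
{\cal M}(Q^2,M^2)=\int_0^1dx\,x^{\omega-2}F_2(x,Q^2),\qquad\omega=Q^2/M^2 .
\end{equation}
At fixed $M$ the weight tends to $e^{-(s-m^2)/M^2}$, so they probe masses $W$ up to about $M$. Threshold factorization \cite{thr} gives for one struck quark, at a fixed renormalization scale $\mu$,
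\begin{eqnarray}
{\cal S}(Q^2,M^2)&=&H(Q^2)\,j(M^2)\,f(\omega),\label{one}\\
\frac{d\ln H}{d\ln Q^2}&=&-\int_{\mu^2}^{Q^2}\frac{dk^2}{k^2}\,\Gamma+O(\alpha_s(Q^2))
=-a\ln L+c+o(1).\label{hard}
\end{eqnarray}
Here $\Gamma=4\alpha_s(k^2)/3\pi+\cdots$ is the cusp anomalous dimension. We let $f$ and $j$ be {\em arbitrary} nonvanishing functions. Then $f$ covers every input distribution, healed or not. Likewise $j$ covers the jet function times any function of $M^2$, and thus the conjecture of Ref.~\cite{gardi}.

Fix $M$ and $\lambda>1$. Scaling $Q^2$ and $M^2$ together leaves $\omega$ unchanged, so $f$ drops out:
\begin{equation}
\frac{{\cal S}(\lambda Q^2,\lambda M^2)}{{\cal S}(Q^2,M^2)}
=\frac{j(\lambda M^2)}{j(M^2)}\,\frac{H(\lambda Q^2)}{H(Q^2)}
=c\,L^{-a\ln\lambda}[1+o(1)],\qquad c\ne0 .
\label{web}
\end{equation}
The true moments cannot fall this way. Since $F_2\ge0$, lowering $\omega$ increases the moment, and
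\begin{equation}
{\cal M}(\lambda Q^2,\lambda M^2)\ge{\cal M}(\lambda Q^2,M^2).
\label{pos}
\end{equation}
Suppose that in one bounded window, for instance the elastic peak, $I_\Delta\ge(Q^2)^{-b}$ at large $Q^2$ for some $b$. Because $x^{\omega-2}\ge e^{-(s-m^2)/M^2}$, the sequence $m_k={\cal M}(\lambda^kQ_0^2,M^2)$ obeys $m_k\ge c\lambda^{-bk}$ with $c>0$. Hence $\limsup m_{k+1}/m_k\ge\lambda^{-b}$, since otherwise $m_k$ would fall faster than this bound allows. Combining this with Eqs.~(\ref{web}) and (\ref{pos}) proves

\medskip\noindent
{\bf Result 4.} {\em Suppose one elastic or transition form factor falls no faster than some power. Then for every curve of the form (\ref{one}), every $M$ and every $\lambda>1$, the duality ratio ${\cal R}={\cal M}/{\cal S}$ satisfies}
\begin{equation}
\limsup_{Q^2\to\infty}\;L^{-a\ln\lambda}
\left|\frac{{\cal R}(\lambda Q^2,\lambda M^2)}{{\cal R}(Q^2,M^2)}\right|>0 .
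\end{equation}
{\em In particular, ${\cal R}$ cannot stay between two positive constants at two different masses.}
\medskip

The exponent is exact whenever the two true moments follow the same power and logarithm. The formula of Ref.~\cite{gardi} therefore cannot hold uniformly in $Q^2$. Gardi and Roberts noted that it requires the anomalous dimensions of all twists to agree at large spin. The level-0 term of Eq.~(\ref{dual}) shows what goes wrong: it is of twist six, and its anomalous dimension does not grow with $\omega$.

It is instructive to tune $f$ so that at one mass ${\cal S}$ obeys the PQCD rule, $Q^{-8}$ times a power of $L$. For large $M$ we may use the perturbative jet function, with $d\ln j/d\ln M^2=\int_{\mu^2}^{M^2}\Gamma\,dk^2/k^2+O(\alpha_s(M^2))$. The ratio (\ref{web}) is then $\lambda^{-a\tau+O(\alpha_s(M^2))}$, with $\tau$ taken at $W=M$. The tuning gives ${\cal S}(Q^2/\lambda,M^2)/{\cal S}(Q^2,M^2)\to\lambda^4$. Therefore
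\begin{equation}
\frac{{\cal S}(Q^2,\lambda M^2)}{{\cal S}(Q^2,M^2)}=\lambda^{4-a\tau+O(\alpha_s(M^2))},
\label{flip}
\end{equation}
which corresponds to $F_2\propto(W^2)^{3-a\tau}$ at fixed $Q^2$. {\em Healing does not remove the logarithm in Eq.~(\ref{cmfit}); it reverses its sign.}

\section{The Duality, Leading Logs and Twist Six}

It remains to supply the bound on components used in Sec.~III, and to find when the series (\ref{dual}) converges. Since $1/(y_2y_3\bar y_1)=1/(y_2\bar y_1^2)+1/(y_3\bar y_1^2)$, the function $K$ is a finite combination of
\begin{equation}
A=\frac1{y_j\bar y_i^2},\qquad B=\frac1{y_iy_j\bar y_i},\qquad i=1,3,\quad j\ne i .
\end{equation}
Put $u=\bar y_i$ and $y_j=uv$. The measure $w[dy]$ becomes $120\,u^3\bar u\,v\bar v\,du\,dv$; we drop the 120. An orthogonal basis at level $N$ is
\begin{equation}
\Psi_{Nl}=u^l\,p_k(u)\,C_l^{3/2}(2v-1),\qquad
p_k=P_k^{(2l+3,1)}(1-2u),\qquad k=N-l .
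\end{equation}
The two quarks other than $i$ have $J=l+2$ in this state, and its squared norm is
\begin{equation}
\frac{k+1}{(2N+5)(N+l+4)}\cdot\frac{(l+1)(l+2)}{4(2l+3)} .
\end{equation}

For both $A$ and $B$ the $v$ integral is $\int\bar v\,C_l^{3/2}dv=(-1)^l/2$. The $u$ integrals follow from Rodrigues' formula, which gives
\begin{equation}
\int_0^1du\,u^{2l+3-b}\,\bar u\,p_k=\frac{(b)_k}{k!}\int_0^1du\,u^{2l+3-b}\,\bar u^{k+1},\qquad1\le b\le l+3 ,
\label{rod}
\end{equation}
where $(b)_k=b(b+1)\cdots(b+k-1)$. For $A$ we need $b=l+3$, and the integral is $(k+1)/[(l+1)(l+2)]$. The squared normalized components of $A$ are therefore
\begin{equation}
|A_{Nl}|^2=\frac{(k+1)(2N+5)(N+l+4)(2l+3)}{(l+1)^3(l+2)^3}.
\label{Acomp}
\end{equation}

For $B$ write $u^{-l-2}/\bar u=1/\bar u+\sum_{b=1}^{l+2}u^{-b}$. The first term contributes $(-1)^k/(N+l+4)$. The others increase with $b$ by Eq.~(\ref{rod}), and the last equals $(k+1)/[(N+2)(N+3)]$. The $u$ integral is thus at most $2(l+2)(k+1)/[(N+2)(N+3)]$ in modulus, and $|B_{Nl}|^2=O(1)$.

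Summing over $l$, the level-$N$ projections obey $\|A_N\|^2=O(N^3)$ and $\|B_N\|^2=O(N)$. This is the bound used in Sec.~III, and it gives $\|K_N\|^2=O(N^3)$.

There is a matching lower bound at large $Q^2$. The two functions $A$ with $i=1$ then enter $K$ with asymptotically equal coefficients, proportional to $e_1\chi_h\ne0$. By Eq.~(\ref{Acomp}), they have a component of order $N^{3/2}$ along the vector $\Psi_{N0}$ built with $i=1$. After normalization, this vector is bounded by $c\,\bar y_1^{-7/4}y_1^{-3/4}$ uniformly in $N$ \cite{szego}. Its overlap with a function $A$ having $i=3$ is then at most $c\int[dy]\,(y_1\bar y_1)^{-3/4}/\bar y_3$, which is finite. The functions $B$ contribute $O(N^{1/2})$. Hence $\|K_N\|^2\ge cN^3$ for large $N$.

Now let $D=\hat\gamma-\frac{16}3\ln(N+2)+c$ at level $N$. By Eq.~(\ref{spec}), we can choose $c$ so that $D\ge0$. By Eq.~(\ref{ham}), $D\le\frac83\psi(J)+c'$, where $J$ belongs to any one pair. The weights (\ref{Acomp}) are $O(N^3(l+1)^{-5})$, so $\langle A_N|D|A_N\rangle=O(N^3)$. Also $\langle B_N|D|B_N\rangle=O(N\ln N)$.

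Since $D\ge0$, the Schwarz inequality gives $\langle K_N|D|K_N\rangle=O(N^3)$. The mean of $\hat\gamma$ in the state $K_N$ is therefore $\frac{16}3\ln N+O(1)$. Jensen's inequality bounds $\langle K_N|e^{-2\hat\gamma\tau/\beta}|K_N\rangle$ from below, and Eq.~(\ref{spec}) bounds it from above, with the same power of $N$:

\medskip\noindent
{\bf Result 5.} {\em For large $Q^2$ and $\tau\ge0$, the level-$N$ term of the sum in Eq.~(\ref{dual}) lies, at large $N$, between two positive multiples of $N^{3-2a\tau}$. The three-quark curve is finite if and only if $a\tau>2$.}
\medskip

We draw three lessons.

(1) The logarithmic violation of duality found in Ref.~\cite{cm} belongs to the one-quark curve. Equation (\ref{ratio}) shows that it disappears when the resonances are compared with Eq.~(\ref{dual}).

(2) Neither healing nor a $W$-dependent higher twist factor is enough asymptotically, even in combination. What is needed is an additive term with its own logarithms.

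(3) The one-quark exponent $3-a\tau$ of Eq.~(\ref{flip}) falls to the three-quark value 1 at $a\tau=2$. This is exactly where Eq.~(\ref{dual}) begins to converge, although the first number comes from the cusp anomalous dimension and the second from the baryon spectrum. The agreement suggests that the true exponent is $\max(3-a\tau,1)$. We have not proved this at finite $\tau$, which would need control of $\rho_{\alpha\alpha'}$ uniformly in $N$ and $s$.

\section{Concluding Remarks}

Given the PQCD rules for form factors, the BG duality at asymptotic $Q^2$ reduces to the duality of a vacuum two-point function, of the same kind as in $e^+e^-$ annihilation. It then holds locally, with the logarithms included. The one-quark curve cannot play this role, and that conclusion requires only that some form factor fall like a power.

These limits are approached very slowly. For three flavors $\epsilon=L^{-20/81}$, and $a\tau>2$ means $\alpha_s(W^2)/\alpha_s(Q^2)>e^{27/8}\approx29$. We have analyzed no data. Our results do not dispute Eq.~(\ref{cmfit}) as a fit at present energies, and they do not explain why duality sets in at a few GeV$^2$.

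One relation can be examined much sooner. The first equality in Eq.~(\ref{web}) has a calculable $Q^2$ dependence, free of both the input distribution and the higher twist factor. Moments measured along lines of fixed $Q^2/M^2$, at Jefferson Lab or a higher-energy successor, would test the whole class of one-quark descriptions at once.

\begin{references}
\bibitem{clas} Y. Wunderlich, A. Bulgakov, K. Joo, T.-S. H. Lee and V. I. Mokeev, arXiv:2606.29690.
\bibitem{bg} E. D. Bloom and F. J. Gilman, Phys. Rev. Lett. {\bf 25}, 1140 (1970). For reviews see W. Melnitchouk, R. Ent and C. E. Keppel, hep-ph/0501217; W. Melnitchouk, arXiv:2609.19620.
\bibitem{cm} C. E. Carlson and N. C. Mukhopadhyay, hep-ph/9410358; hep-ph/9410351.
\bibitem{cz} V. L. Chernyak and I. R. Zhitnitsky, Nucl. Phys. {\bf B246}, 52 (1984); I. D. King and C. T. Sachrajda, {\it ibid.} {\bf B279}, 785 (1987).
\bibitem{gardi} E. Gardi, G. P. Korchemsky, D. A. Ross and S. Tafat, hep-ph/0203161; E. Gardi and R. G. Roberts, hep-ph/0210429, Eq.~(1).
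\bibitem{lb} G. P. Lepage and S. J. Brodsky, Phys. Rev. D {\bf 22}, 2157 (1980).
\bibitem{bdm} V. M. Braun, S. E. Derkachov and A. N. Manashov, hep-ph/9805225, Eqs.~(9)--(13), (19) and (24); V. M. Braun, S. E. Derkachov, G. P. Korchemsky and A. N. Manashov, hep-ph/9902375.
\bibitem{pps} P. V. Pobylitsa, M. V. Polyakov and M. Strikman, hep-ph/0101279.
\bibitem{nlo} Y.-K. Huang, B.-X. Shi, Y.-M. Wang and X.-C. Zhao, arXiv:2407.18724.
\bibitem{soft} A. Duncan and A. H. Mueller, Phys. Rev. D {\bf 21}, 1636 (1980); N. Kivel and M. Vanderhaeghen, {\it ibid.} {\bf 83}, 093005 (2011).
\bibitem{dgp} A. De R\'ujula, H. Georgi and H. D. Politzer, Ann. Phys. (N.Y.) {\bf 103}, 315 (1977).
\bibitem{der} A. De R\'ujula, arXiv:1610.07466, Sec.~6.
\bibitem{west} G. B. West, hep-ph/9612403.
\bibitem{ck} J. Chay and C. Kim, arXiv:1007.4395, Sec.~III\,A.
\bibitem{hjk} P. Hoyer, M. J\"arvinen and S. Kurki, arXiv:0808.0626.
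\bibitem{ht} E. L. Berger and S. J. Brodsky, Phys. Rev. Lett. {\bf 42}, 940 (1979); J. F. Gunion, P. Nason and R. Blankenbecler, Phys. Rev. D {\bf 29}, 2491 (1984).
\bibitem{svz} M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Nucl. Phys. {\bf B147}, 385 (1979). Two-point functions of three-quark operators of this type were studied in Ref.~\cite{cz}.
\bibitem{feller} W. Feller, {\it An Introduction to Probability Theory and Its Applications}, Vol.~II, Sec.~XIII.5. If a positive measure has Laplace transform $\sim M^4\ell(M^2)$ with $\ell$ slowly varying, its mass below $s$ is $\sim s^2\ell(s)/2$.
\bibitem{fj} G. R. Farrar and D. R. Jackson, Phys. Rev. Lett. {\bf 35}, 1416 (1975).
\bibitem{wein} S. Weinberg, Phys. Rev. Lett. {\bf 18}, 507 (1967).
\bibitem{mueller} A. H. Mueller, Phys. Rep. {\bf 73}, 237 (1981).
\bibitem{thr} G. Sterman, Nucl. Phys. {\bf B281}, 310 (1987); S. Catani and L. Trentadue, {\it ibid.} {\bf B327}, 323 (1989); T. Becher, M. Neubert and B. D. Pecjak, hep-ph/0607228.
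\bibitem{szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, Sec.~7.32. Polynomials orthonormal for the weight $u^\sigma\bar u^\kappa$, with $\sigma,\kappa\ge-1/2$, are bounded by $c\,u^{-\sigma/2-1/4}\bar u^{-\kappa/2-1/4}$ uniformly in the degree.
\end{references}

\end{document}
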